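\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\title[An elementary restriction estimate for hyperbolic surfaces]{An elementary proof of the $13/4$ restriction estimate for hyperbolic surfaces in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho and Lee used polynomial partitioning to prove the $L^p$ restriction estimate, $p>13/4$, for negatively curved quadratic surfaces in $\R^3$. We give a self-contained proof based on $L^4$ orthogonality and two greedy selections of tubes. It uses no algebraic geometry and quotes no decoupling or incidence theorem.
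\end{abstract}
\maketitle

\section{Introduction}

For a compact surface $S\subset\R^3$ with surface measure $d\sigma$, put
\[
\widehat{fd\sigma}(z)=\int_S e^{2\pi i z\cdot w}f(w)\,d\sigma(w).
\]
Stein's \textit{restriction problem} \cite{St} asks for which exponents one has
\begin{equation}\label{ext}
\|\widehat{fd\sigma}\|_{L^q(\R^3)}\le C\|f\|_{L^p(S)}.
\end{equation}
If the Gaussian curvature does not vanish, the conjectured diagonal range is $p=q>3$.

For positive curvature, the bilinear method of Wolff \cite{W2} and Tao \cite{T2} led to the exponent $10/3$, and Guth \cite{G1} reached $13/4$ by polynomial partitioning. A negatively curved surface may contain lines, so bilinear estimates need a stronger separation condition. With such a condition, Lee \cite{L} and Vargas \cite{V} obtained $10/3$ for the hyperbolic paraboloid. Cho and Lee \cite{CL} then adapted Guth's method. Our purpose is to give a simpler proof of their theorem.

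\begin{thm}\label{main}
Suppose that $S$ is a compact piece of a quadric in $\R^3$ whose Gaussian curvature is negative everywhere. Then \eqref{ext} holds whenever $p=q>13/4$.
\end{thm}

Such a quadric is a hyperbolic paraboloid or a one-sheeted hyperboloid. The argument of \cite{CL} is written for the first, and we treat both.

Stronger results are now known. General negatively curved surfaces are covered in \cite{BMV,GO}. Wang and Wu \cite{WW} reached $22/7$ for positive curvature by combining refined decoupling \cite{GIOW} with two-ends incidence estimates. Demeter and Wu \cite{DW} did the same for the hyperbolic paraboloid, and Guo, Liu and Xi \cite{GLX} for general negative curvature. Temur \cite{Te} deduces the range $p>3$ for the hyperbolic paraboloid from \cite{DW} and a geometric theorem in \cite{O}.

We know of two comparatively short routes to Theorem \ref{main}. That of \cite{CL} needs the polynomial partitioning theorem and Guth's two lemmas on tubes transverse and tangent to an algebraic surface. The other joins the bilinear refined decoupling theorem of \cite{DW} to the remark in \cite{WW} that two-ends bush and hairbrush bounds already suffice for $p>3.2$. Most of its work lies in the decoupling theorem, whose proof has three auxiliary scales, a stopping time, and a broad--narrow alternative at each step.

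We keep the outline of the second route and replace each of its two ingredients by an argument of about a page.

The first is Proposition \ref{bil}, a form of bilinear refined decoupling in which the product of two waves is divided by the density of their wave packets. (For other weighted forms see \cite{CLPY}.) The underlying geometric fact is taken from \cite{DW}: in suitable coordinates, two horizontally separated sets of frequencies interact in $L^4$ only through nearly vertical differences. What we add is a recursion on pairs of thin rectangles, alternately horizontal and vertical. Each step consists of a Whitney decomposition and the Cauchy--Schwarz inequality, and the weight reproduces itself. A different elementary proof, by entropy, of ordinary decoupling for the elliptic paraboloid appears in \cite{E}.

The second is Proposition \ref{tubes}, a Kakeya estimate that holds once each tube is deleted near at most two times. We find these times by greedily removing Bourgain's bushes \cite{B} and Wolff's hairbrushes \cite{W1}, and we estimate a hairbrush by C\'ordoba's method \cite{C}. No shadings or dyadic pigeonholing are needed.

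The remaining ideas are borrowed. The reduction to a broad function is that of Bourgain and Guth \cite{BG}, with the strips used in \cite{CL}. The induction on scales follows \cite{W2,T2}. Giving up one cap at each step imitates Guth's broad norms \cite{G2}.

Section 2 sets up the wave packets. Section 3 reduces the theorem to a broad estimate, which Section 4 proves. The Appendix contains the standard facts on wave packets and $\epsilon$-removal, and the passage to the hyperboloid.

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constant may depend on the parameters $\epsilon,\kappa,n$ below, but not on the scale $R$ or on the functions. We write $A\lessapprox B$ if $A\lesssim R^{C\epsilon}B$ with an \emph{absolute} constant $C$. Finally, $e(s)=e^{2\pi is}$, $D=[-1,1]^2$ and $p_0=13/4$.

\section{Wave packet decomposition}

For a real phase $h$ and $(x,t)\in\R^2\times\R$, let
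\[
E_hf(x,t)=\int_{\R^2} e(x\cdot\xi+th(\xi))f(\xi)\,d\xi .
\]
Fix $0<\epsilon<1/10$, and for $R\ge1$ set
\[
N=R^{1/2},\qquad \delta=R^{-\epsilon}.
\]
The hyperbolic paraboloid corresponds to $h(\xi)=\xi_1\xi_2$. Only for the sake of the hyperboloid, we allow any smooth $h$ on $\R^2$ such that
\begin{equation}\label{phase}
|\partial^k(h(\xi)-\xi_1\xi_2)|\le C_k\delta\qquad(|k|\ge2),
\end{equation}
with fixed constants $C_k$. In this section and in Section 4 we take $R$ large.

We rescale so that wave packets have unit width and live for unit time. The phase $H(\xi)=Rh(\xi/N)$ also satisfies \eqref{phase}, and for $g(\xi)=f(\xi/N)$ we have
\begin{equation}\label{scale}
E_Hg(x,t)=R\,E_hf(Nx,Rt),\qquad \|g\|_2^2=R\|f\|_2^2 .
\end{equation}
Fix a real smooth $\varphi$ supported in $D$ with $\sum_{\theta\in\Z^2}\varphi(\xi-\theta)^2=1$, and an integer $A\ge3+1/\epsilon$. A \textit{packet} is an index $T=(\theta,y)\in\Z^2\times\frac12\Z^2$. It has \textit{frequency} $\theta$, \textit{velocity} $v_T=v_\theta=-\nabla H(\theta)$ and \textit{axis} $x_T(t)=y+tv_T$. By \eqref{phase}, $|v_\theta-v_{\theta'}|\sim|\theta-\theta'|$. Put
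\[
\varphi_T(\xi)=\tfrac12e(-y\cdot\xi)\varphi(\xi-\theta),\qquad w_T(x,t)=(1+|x-x_T(t)|)^{-A}.
\]

\begin{prop}[Wave packet decomposition]\label{wp}\
\begin{enumerate}
\item Every $g\in L^2$ equals $\sum_Tc_T\varphi_T$ in $L^2$, with $\sum_y|c_{(\theta,y)}|^2=\int|g(\xi)|^2\varphi(\xi-\theta)^2d\xi$ for each $\theta$.
\item For any square summable coefficients and any measurable $\Omega\subset\R^2$,
\[
\int_\Omega\Big|\sum_Tc_T\varphi_T\Big|^2\le\sum_{T=(\theta,y):\ \dist(\theta,\Omega)\le2}|c_T|^2 .
\]
\item $|E_H\varphi_T(x,t)|\lesssim(1+|t|)^Aw_T(x,t)$.
\end{enumerate}
\end{prop}

\noindent See the Appendix for the proof.

Fix a Schwartz function $\eta$ with $|\eta|\ge1$ on $[0,1]$ and $\widehat\eta$ supported in $[-1,1]$. Given a finite family $\T$ of packets with coefficients $c_T\ne0$, call $\mu_T=|c_T|^2$ the \textit{mass} of $T$. For each frequency $\theta$ occurring in $\T$, define
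\[
F_\theta=\eta(t)\sum_Tc_TE_H\varphi_T,\qquad m_\theta=\sum_T\mu_Tw_T,\qquad \mu_\theta=\sum_T\mu_T,
\]
where the sums run over the $T\in\T$ of frequency $\theta$. For a set $\alpha$ of such frequencies, $F_\alpha$, $m_\alpha$ and $\mu_\alpha$ denote the sums over $\theta\in\alpha$.

The function $F_\theta$ is Schwartz, and its Fourier support lies in
\begin{equation}\label{supp}
\{(\xi,\omega):|\xi-\theta|\le2,\ |\omega-H(\xi)|\le1\}.
\end{equation}
Moreover,
\begin{equation}\label{Fm}
|F_\theta|^2\lesssim m_\theta,\qquad\int_{\R^3}|F_\theta|^2\lesssim\mu_\theta .
\end{equation}
The first bound follows from (3) and Cauchy--Schwarz, since $\sum_yw_{(\theta,y)}\lesssim1$. The second follows from (2) and Plancherel's theorem in $x$.

The next lemma lets us use powers of $m_\alpha$ as weights in orthogonality arguments.

\begin{lem}\label{weight}
Let $r\ge1$ and $|s|\le2$. Let $\alpha$ be a set of frequencies of diameter $O(r)$, and let $\theta_0\in\alpha$. There is a function $W\sim m_\alpha^s$ with Fourier support in
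\[
\{(\xi,\omega):|\xi|\le1,\ |\omega+v_{\theta_0}\cdot\xi|\le r\}.
\]
For each $t$, the Fourier support of $W(\cdot,t)$ lies in the unit disc.
\end{lem}

\begin{proof}
Take a Schwartz function $\psi\ge0$ on $\R^3$ with integral $1$ and Fourier support in the unit ball. Let $W$ be the convolution of $m_\alpha^s$ with $r\psi(x-tv_{\theta_0},rt)$. It has the stated Fourier supports.

For $\theta\in\alpha$ we have $|x'-t'v_\theta|\lesssim|x'-t'v_{\theta_0}|+r|t'|$. Hence translation by $(x',t')$ changes each $w_T$ in $m_\alpha$, and so $m_\alpha$ itself, by a factor of at most $C(1+|x'-t'v_{\theta_0}|+r|t'|)^A$ in either direction. Since $\psi$ decays rapidly, $W\sim m_\alpha^s$.
\end{proof}

\section{Reduction to the broad function}

Let $E=E_h$ with $h=\xi_1\xi_2$. Affine maps do not affect the validity of \eqref{ext}, so a compact piece of a hyperbolic paraboloid may be placed in the graph of $h$ over $\frac12D$. By $\epsilon$-removal (Lemma \ref{removal}), Theorem \ref{main} for this surface follows from a local estimate.

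\begin{thm}\label{local}
For every $\epsilon>0$, every ball $B(R)$ of radius $R\ge1$, and every $f$ with $|f|\le\chi_D$,
\begin{equation}\label{loc}
\int_{B(R)}|Ef|^{p_0}\le C_\epsilon R^\epsilon\|f\|_2^2 .
\end{equation}
\end{thm}

Fix $R$, and let $\mathcal A<\infty$ be the least constant that can replace $C_\epsilon R^\epsilon$ in \eqref{loc}. Write $f_Q=f\chi_Q$. Suppose that the rectangle $Q\subset D$ is the image of $D$ under $\Lambda u=(c_1+a_1u_1,c_2+a_2u_2)$, with $a_1,a_2>0$. Then
\[
|Ef_Q(x,t)|=a_1a_2\big|E(f_Q\circ\Lambda)\big(a_1(x_1+c_2t),a_2(x_2+c_1t),a_1a_2t\big)\big| .
\]
The linear map on the right has bounded entries and determinant $(a_1a_2)^2$. Therefore
\begin{equation}\label{rect}
\int_{B(R)}|Ef_Q|^{p_0}\le C(a_1a_2)^{p_0-3}\mathcal A\,\|f_Q\|_2^2
\end{equation}
with an absolute constant $C$.

We call two subsets of $\R^2$ \textit{$\kappa$-transverse} if $|\xi_1-\xi_1'|\ge\kappa$ and $|\xi_2-\xi_2'|\ge\kappa$ for all $\xi$ in one and $\xi'$ in the other. Choose $n$ with $(1-\epsilon)^n\le\epsilon$. For an integer $K>3n$, cut $D$ into a $K\times K$ grid of squares $\tau$. Define the \textit{broad function}
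\[
\mathbf Bf=\max_{\tau_0,\dots,\tau_n}\ \min_{0\le j\le n}|Ef_{\tau_j}|,
\]
where the maximum is over tuples of pairwise $K^{-1}$-transverse squares.

At a given point, select $\tau_0,\dots,\tau_n$ in turn as follows. Take an available square with the largest $|Ef_\tau|$, and then make its row, its column, and the adjacent rows and columns unavailable. Every square still available when $\tau_n$ is selected satisfies $|Ef_\tau|\le\mathbf Bf$. The other squares fill at most $3n$ rows and $3n$ columns. By inclusion--exclusion,
\[
|Ef|\le K^2\,\mathbf Bf+(6n+9n^2)\max_Q|Ef_Q|,
\]
where $Q$ runs over rows, columns and squares. Since $\sum_Q\|f_Q\|_2^2=3\|f\|_2^2$, \eqref{rect} gives
\begin{equation}\label{bn}
\int_{B(R)}|Ef|^{p_0}\le CK^{2p_0}\int_{B(R)}(\mathbf Bf)^{p_0}+C_nK^{-1/4}\mathcal A\,\|f\|_2^2 .
\end{equation}
Fix $K$ so that $C_nK^{-1/4}\le1/2$. It remains to estimate the broad function.

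\begin{thm}\label{broad}
Let $n\ge0$, $0<\epsilon<1/10$, $\kappa>0$ and $R\ge1$, and let $h$ satisfy \eqref{phase}. Suppose that $f_0,\dots,f_n$ are supported in pairwise $\kappa$-transverse subsets of $\{|\xi|\le1/\kappa\}$, and that
\begin{equation}\label{avg}
\int_\Omega|f_j|^2\le R^{-1}\quad\text{for every $j$ and every disc $\Omega$ of radius }R^{-1/2}.
\end{equation}
Then for every interval $I_0$ of length at most $R$,
\begin{equation}\label{br}
\int_{\R^2\times I_0}\min_j|E_hf_j|^{p_0}\le C_{n,\epsilon,\kappa}\,R^{C_0\epsilon+(1-\epsilon)^n}\sum_j\|f_j\|_2^2,
\end{equation}
where $C_0$ is an absolute constant.
\end{thm}

By homogeneity, a constant factor in \eqref{avg} only changes the constant in \eqref{br}. We may thus apply Theorem \ref{broad} to each tuple in the definition of $\mathbf Bf$. Then \eqref{bn} yields $\mathcal A\le C_\epsilon R^{(C_0+1)\epsilon}+\mathcal A/2$. As $\epsilon$ is arbitrary, Theorem \ref{local} follows.

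\section{Proof of Theorem \ref{broad}}

We prove two estimates for a finite family $\T$ of packets, and then combine them by H\"older's inequality.

\subsection{Bilinear estimate}
For disjoint nonempty sets of frequencies $\alpha,\alpha'$, put
\[
J(\alpha,\alpha')=\int_{\R^3}\frac{|F_\alpha F_{\alpha'}|^2}{m_\alpha+m_{\alpha'}} .
\]

\begin{prop}\label{bil}
If $\alpha,\alpha'\subset\{|\xi|\le N/\kappa\}$ are $\kappa N$-transverse, then
\[
J(\alpha,\alpha')\lessapprox\mu_\alpha+\mu_{\alpha'}.
\]
\end{prop}

Split each set into $O(\delta^{-2})$ pieces of diameter at most $\delta N$. Passing to pieces only decreases the denominator in $J$. So by the triangle inequality we may assume that $\alpha$ and $\alpha'$ have diameter at most $\delta N$.

Let $Nu$ be the difference between a point of $\alpha'$ and a point of $\alpha$, so that $|u_1|\sim|u_2|\sim1$. We use the linear coordinates
\[
X(\xi)=\frac12\Big(\frac{\xi_1}{u_1}+\frac{\xi_2}{u_2}\Big),\qquad Y(\xi)=\frac12\Big(\frac{\xi_1}{u_1}-\frac{\xi_2}{u_2}\Big),
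\]
which stay fixed for the rest of the proof. They satisfy $|X(\xi)|+|Y(\xi)|\sim|\xi|$ and
\begin{equation}\label{form}
a_1b_2+a_2b_1=2u_1u_2\big(X(a)X(b)-Y(a)Y(b)\big).
\end{equation}

For $r\ge1$, we say that two nonempty sets of frequencies form an \textit{$(r,\lambda)$-pair} if the following holds, possibly with $X$ and $Y$ interchanged. On their union, $X$ varies by at most $r$ and $Y$ by at most $\lambda r$, while the values of $X$ on the two sets are at least $r/4$ apart. Since $X(u)=1$ and $Y(u)=0$, our sets form a $(2N,C\delta)$-pair.

\begin{lem}\label{step}
Let $(\alpha,\alpha')$ be any $(r,\lambda)$-pair with $r\lesssim N$ and $\delta\le\lambda\le1$. There is a family $\mathcal P$ of pairs of subsets of $\alpha\cup\alpha'$ such that
\begin{equation}\label{rec}
J(\alpha,\alpha')\lesssim\log N\sum_{(\beta,\beta')\in\mathcal P}J(\beta,\beta')+\lambda^{-2}(\mu_\alpha+\mu_{\alpha'}).
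\end{equation}
Each member of $\mathcal P$ is an $(r',C\lambda)$-pair with $1\le r'\le4\lambda r$, and each frequency occurs in $O(\log N)$ members.
\end{lem}

\begin{proof}
By symmetry, assume that the two sets are separated in $X$. Call a couple of frequencies with difference $b$ \textit{steep} if
\[
|X(b)|\le C_1(1+\lambda|Y(b)|),
\]
where $C_1$ is a large constant. Fix $\theta_0\in\alpha$, and take $W\sim(m_\alpha+m_{\alpha'})^{-1}$ from Lemma \ref{weight}.

\smallskip
\textit{Only steep couples contribute.} Suppose that $\theta_1,\theta_2\in\alpha$, $\theta_3,\theta_4\in\alpha'$ and
\[
\int F_{\theta_1}\overline{F_{\theta_2}}F_{\theta_3}\overline{F_{\theta_4}}\,W\ne0 .
\]
The function $\widetilde H(\xi)=H(\xi)+v_{\theta_0}\cdot\xi$ has gradient $O(r)$ within distance $O(r)$ of $\theta_0$. Comparing \eqref{supp} with the Fourier support of $W$, we find
\[
\theta_1-\theta_2+\theta_3-\theta_4=O(1),\qquad
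\widetilde H(\theta_1)-\widetilde H(\theta_2)+\widetilde H(\theta_3)-\widetilde H(\theta_4)=O(r).
\]
Put $a=\theta_3-\theta_2$ and $b=\theta_1-\theta_2$. Then $\theta_4=\theta_2+a+b+O(1)$, so
\[
\widetilde H(\theta_2+a+b)-\widetilde H(\theta_2+a)-\widetilde H(\theta_2+b)+\widetilde H(\theta_2)=O(r).
\]
By \eqref{phase}, the left side equals $a_1b_2+a_2b_1+O(\delta r|b|)$. Since $|X(a)|\ge r/4$ and $|Y(a)|\le\lambda r$, \eqref{form} gives
\[
|X(b)|\lesssim1+\lambda|Y(b)|+\delta|b| .
\]
As $\delta$ is small and $\delta\le\lambda$, we get $|X(b)|\lesssim1+\lambda|Y(b)|$. The same then holds for $\theta_4-\theta_3=b+O(1)$. So both $(\theta_1,\theta_2)$ and $(\theta_3,\theta_4)$ are steep if $C_1$ is large.

\smallskip
\textit{Whitney decomposition.} For each dyadic $\rho\ge1/\lambda$, divide $\alpha$ into cells
\[
\beta=\{\theta\in\alpha:X(\theta)\in U,\ Y(\theta)\in V\}.
\]
Here $V$ is a dyadic interval of length $\rho$, and $U$ belongs to a partition of $\R$ into intervals of length $5C_1\lambda\rho$. Let $\mathcal P(\alpha)$ consist of the ordered pairs $(\beta,\beta')$ of nonempty cells of the same scale for which $U,U'$ are equal or adjacent, and $V,V'$ are not adjacent but have adjacent parents.

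Such a pair is a $(4\rho,C\lambda)$-pair separated in $Y$, and $\rho\le\lambda r$ because both cells lie in $\alpha$. A frequency occurs in $O(1)$ pairs of each scale. Thus $\mathcal P=\mathcal P(\alpha)\cup\mathcal P(\alpha')$ has the properties stated after \eqref{rec}.

If all dyadic lengths $\rho$ are allowed, a couple of distinct real numbers lies in exactly one product $V\times V'$ of the above kind, and the distance between the two numbers is between $\rho$ and $4\rho$. Hence the sets $\beta\times\beta'$ are disjoint, and they contain every steep couple in $\alpha\times\alpha$ with $|Y(b)|\ge4/\lambda$. Let $\mathcal N$ be the set of steep couples in $\alpha\times\alpha$ that they miss. These have $|Y(b)|<4/\lambda$ and $|X(b)|\le5C_1$, so each frequency occurs in $O(1/\lambda)$ of them. Set
\[
P_\alpha=\sum_{(\beta,\beta')\in\mathcal P(\alpha)}F_\beta\overline{F_{\beta'}}+\sum_{(\theta_1,\theta_2)\in\mathcal N}F_{\theta_1}\overline{F_{\theta_2}},
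\]
and define $P_{\alpha'}$ in the same way.

\smallskip
\textit{Cauchy--Schwarz.} The function $P_\alpha$ is obtained from the expansion of $|F_\alpha|^2$ by deleting some couples that are not steep. By the first step,
\begin{equation}\label{split}
J(\alpha,\alpha')\sim\int|F_\alpha|^2|F_{\alpha'}|^2W=\int P_\alpha P_{\alpha'}W\lesssim\int\frac{|P_\alpha|^2}{m_\alpha}+\int\frac{|P_{\alpha'}|^2}{m_{\alpha'}} .
\end{equation}
We have $\sum_{\mathcal P(\alpha)}(m_\beta+m_{\beta'})\lesssim m_\alpha\log N$. Also, the sum over $\mathcal N$ is $O(\lambda^{-1}\sum_{\theta\in\alpha}|F_\theta|^2)$, which is $O(\lambda^{-1}m_\alpha)$ by \eqref{Fm}. Therefore, pointwise,
\[
\frac{|P_\alpha|^2}{m_\alpha}\lesssim\log N\sum_{(\beta,\beta')\in\mathcal P(\alpha)}\frac{|F_\beta F_{\beta'}|^2}{m_\beta+m_{\beta'}}+\lambda^{-2}\sum_{\theta\in\alpha}|F_\theta|^2 .
\]
Insert this and the corresponding bound for $\alpha'$ into \eqref{split}. The second part of \eqref{Fm} then gives \eqref{rec}.
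\end{proof}

\begin{proof}[Proof of Proposition \ref{bil}]
Apply Lemma \ref{step} repeatedly, starting from our $(2N,C\delta)$-pair. Let $k=\lceil1/\epsilon\rceil$. For $j\le k$, the pairs of generation $j$ have $\lambda\sim\delta$ and $1\le r\lesssim\delta^jN$, and each frequency occurs in $O((\log N)^j)$ of them. Since $\delta^kN\le1/N$ and $R$ is large, generation $k$ is empty. Adding up the last terms of \eqref{rec}, we obtain
\[
J(\alpha,\alpha')\lesssim(\log N)^{2k}\delta^{-2}(\mu_\alpha+\mu_{\alpha'})\lesssim\delta^{-3}(\mu_\alpha+\mu_{\alpha'}).\qedhere
\]
\end{proof}

\subsection{Tube estimate}
Let $\mu=\sum_{T\in\T}\mu_T$ be the total mass.

\begin{prop}\label{tubes}
Suppose that $|\theta|\lesssim N$ and $\mu_\theta\lesssim1$ for all frequencies of $\T$. One can assign to each $T\in\T$ at most two times, called its \emph{marks}, with the following property. If $I\subset[0,1]$ is an interval and $\T_I$ is the set of packets with no mark within distance $\delta$ of $I$, then
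\[
\int_{\R^2\times I}\Big(\sum_{T\in\T_I}\mu_Tw_T\Big)^{8/3}\lessapprox N^{4/3}\mu .
\]
\end{prop}

\begin{proof}
The packets with velocity in a given unit disc have mass $O(1)$, and $\mu\lesssim N^2$. Identify $T$ with the tube $\{(x,t):0\le t\le1,\ |x-x_T(t)|\le1/\delta\}$. Then
\begin{equation}\label{int}
|T\cap T'|\lessapprox(1+|v_T-v_{T'}|)^{-1}.
\end{equation}
In $(\R^2\times[0,1])\setminus T$ we have $w_T\le N^{-2}(1+|x-x_T(t)|)^{-3}$, by the choice of $A$. These tails contribute a function that is $O(1)$ and has integral $O(\mu)$. It therefore suffices to show that $M=\sum_{T\in\T_I}\mu_T\chi_T$ satisfies
\begin{equation}\label{two}
\sup_{\R^2\times I}M\lessapprox N,\qquad\int_{\R^2\times I}M^2\lessapprox N^{2/3}\mu .
\end{equation}

\smallskip
\textit{Bushes.} As long as there is a point $(x_0,t_0)$ such that the remaining tubes through it have mass greater than $N$, remove those tubes as a \textit{bush} and mark each with $t_0$. This produces $O(N)$ bushes. The tubes left over contribute at most $N$ to $M$.

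Let $t\in I$. If a tube of $\T_I$ contains $(x,t)$ and belongs to the bush at $(x_0,t_0)$, then $|t-t_0|\ge\delta$. So its velocity is within $2\delta^{-2}$ of $(x-x_0)/(t-t_0)$. Each bush thus contributes $\lessapprox1$ to $M(x,t)$, which proves the first bound in \eqref{two}.

\smallskip
\textit{Brushes.} Start again with all of $\T$. As long as there is a $T_0\in\T$ such that the remaining tubes meeting $T_0$ have mass greater than $N^{4/3}$, remove those tubes as a \textit{brush} with stem $T_0$. Mark each removed $T$ with a time $t_T$ at which it meets $T_0$. This produces $O(N^{2/3})$ brushes $\mathcal B$. Accordingly, write $M=M_0+\sum_{\mathcal B}M_{\mathcal B}$, where $M_0$ comes from the tubes left over.

Fix a leftover tube $T$, and split the leftover tubes $T'$ meeting it according to whether $|v_T-v_{T'}|\le N^{2/3}$. By \eqref{int},
\[
\sum_{T'}\mu_{T'}|T\cap T'|\lessapprox\int_{|v|\le N^{2/3}}\frac{dv}{1+|v|}+\frac{N^{4/3}}{N^{2/3}}\lesssim N^{2/3}.
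\]
Hence $\int M_0^2\lessapprox N^{2/3}\mu$.

Next fix $T\in\mathcal B\cap\T_I$, where $\mathcal B$ has stem $T_0$. If $T'\in\mathcal B\cap\T_I$ meets $T$ at a time $t\in I$, then comparing both axes with that of $T_0$ gives
\[
(t-t_{T'})(v_{T'}-v_{T_0})=(t-t_T)(v_T-v_{T_0})+O(1/\delta).
\]
Since $|t-t_{T'}|\ge\delta$, the velocity $v_{T'}$ lies within $O(\delta^{-2})$ of a fixed line through $v_{T_0}$ and $v_T$. By \eqref{int}, the sum of $\mu_{T'}|T\cap T'|$ over these $T'$ is $\lessapprox\sum_{1\le j\lesssim N}1/j\lessapprox1$. Thus $\int_{\R^2\times I}M_{\mathcal B}^2\lessapprox\sum_{T\in\mathcal B}\mu_T$. By Cauchy--Schwarz,
\[
\int_{\R^2\times I}\Big(\sum_{\mathcal B}M_{\mathcal B}\Big)^2\lesssim N^{2/3}\sum_{\mathcal B}\int_{\R^2\times I}M_{\mathcal B}^2\lessapprox N^{2/3}\mu .
\]
This proves the second bound in \eqref{two}.
\end{proof}

\subsection{Induction}
We prove Theorem \ref{broad} by induction on $n$, for all $\kappa$ and $R$ at once. Condition \eqref{avg} gives $|E_hf_0|\le\|f_0\|_1\lesssim1$. So by Plancherel's theorem in $x$, the left side of \eqref{br} is $O(R\|f_0\|_2^2)$. This settles the case $n=0$, and also the case of bounded $R$.

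Let $n\ge1$ and let $R$ be large. After multiplying the $f_j$ by $e(t_0h)$ for a suitable $t_0$, we may take $I_0=[0,R]$. Expand $g_j(\xi)=f_j(\xi/N)$ by Proposition \ref{wp}. The sets $\alpha_j$ of frequencies that occur are pairwise $\kappa N/2$-transverse. Together, the packets form a family $\T$ with
\begin{equation}\label{mass}
|\theta|\le2N/\kappa,\qquad\mu_\theta\lesssim1,\qquad\mu\le R\sum_j\|f_j\|_2^2 .
\end{equation}
These properties pass to finite partial sums, so by Fatou's lemma we may assume that $\T$ is finite.

Mark the packets by Proposition \ref{tubes}, and divide $[0,1]$ into $\lceil1/\delta\rceil$ equal intervals $I$. For each $I$ write $g_j=g^\flat_{j,I}+g^\sharp_{j,I}$, where $g^\flat_{j,I}$ collects the packets in $\T_I$. Let $f_j=f^\flat_{j,I}+f^\sharp_{j,I}$ be the corresponding decomposition. At any point, discarding the index $k$ with the largest $|E_hf^\flat_{k,I}|$ shows that
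\begin{equation}\label{discard}
\min_j|E_hf_j|\le\max_k\min_{j\ne k}|E_hf^\sharp_{j,I}|+\max_{j\ne k}|E_hf^\flat_{j,I}\,E_hf^\flat_{k,I}|^{1/2}.
\end{equation}
We integrate the $p_0$th power of each term over $\R^2\times RI$, where $RI=\{Rt:t\in I\}$, and sum over $I$.

\subsubsection{The marked part}
Fix $k$. The $n$ functions $f^\sharp_{j,I}$, $j\ne k$, satisfy the support conditions with $\kappa/2$ in place of $\kappa$. By (2) of Proposition \ref{wp} and \eqref{mass}, they satisfy \eqref{avg} at scale $R^{1-\epsilon}$, up to a constant. Condition \eqref{phase} only becomes weaker at this scale, and $|RI|\le R^{1-\epsilon}$. So the induction hypothesis applies.

Each packet lies outside $\T_I$ for only $O(1)$ intervals $I$, so $\sum_{I,j}\|f^\sharp_{j,I}\|_2^2\lesssim\mu/R$. Therefore
\begin{equation}\label{near}
\sum_I\int_{\R^2\times RI}\min_{j\ne k}|E_hf^\sharp_{j,I}|^{p_0}\lesssim R^{(1-\epsilon)(C_0\epsilon+(1-\epsilon)^{n-1})}\frac\mu R\le R^{C_0\epsilon+(1-\epsilon)^n}\frac\mu R .
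\end{equation}

\subsubsection{The unmarked part}
Fix $I$ and $j\ne k$. Using only the packets of $\T_I$, form $F=F_{\alpha_j}$, $F'=F_{\alpha_k}$ and $m=m_{\alpha_j}+m_{\alpha_k}$. We may assume that neither $F$ nor $F'$ is an empty sum.

Take $W\sim m^{5/3}$ from Lemma \ref{weight}, with $r=N$. For fixed $t$, the integral $\int F_\theta\overline{F_{\theta'}}W\,dx$ vanishes unless $|\theta-\theta'|\le5$. Hence, by \eqref{Fm},
\[
\int(|F|^2+|F'|^2)\,m^{5/3}\,dx\lesssim\int m^{8/3}\,dx .
\]
H\"older's inequality and Propositions \ref{bil} and \ref{tubes} now give
\begin{align*}
\int_{\R^2\times I}|FF'|^{13/8}&\le\Big(\int_{\R^3}\frac{|FF'|^2}{m}\Big)^{5/8}\Big(\int_{\R^2\times I}|FF'|\,m^{5/3}\Big)^{3/8}\\
&\lessapprox\mu^{5/8}(N^{4/3}\mu)^{3/8}=R^{1/4}\mu .
\end{align*}
Recall that $|\eta|\ge1$ on $I$. Undoing the scaling \eqref{scale} and summing over the $O(R^\epsilon)$ intervals, we get
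\begin{equation}\label{far}
\sum_I\int_{\R^2\times RI}|E_hf^\flat_{j,I}\,E_hf^\flat_{k,I}|^{p_0/2}\lessapprox R^{2-p_0}R^{1/4}\mu=\frac\mu R .
\end{equation}

The loss in \eqref{far} is $R^{C\epsilon}$ with an absolute $C$, and we take this constant as $C_0$. Then \eqref{mass}--\eqref{far} give \eqref{br}, and Theorem \ref{broad} is proved. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{wp}}
The functions $\frac12e(-y\cdot\xi)$, $y\in\frac12\Z^2$, form an orthonormal basis of $L^2(\theta+D)$. Expand $g\,\varphi(\cdot-\theta)$ in this basis, multiply by $\varphi(\cdot-\theta)$, and sum over $\theta$. This gives (1).

For (2), write the sum as $\sum_\theta\varphi(\cdot-\theta)G_\theta$, where $G_\theta$ is the series in this basis with coefficients $c_{(\theta,y)}$. By Cauchy--Schwarz, its squared modulus is at most $\sum_\theta\chi_{\theta+D}|G_\theta|^2$. Now apply Parseval's identity.

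For (3), put $H_\theta(\zeta)=H(\theta+\zeta)-H(\theta)-\nabla H(\theta)\cdot\zeta$. Then $2|E_H\varphi_T(x,t)|$ is the modulus of the inverse Fourier transform of $\varphi\,e(tH_\theta)$ at $x-x_T(t)$. By \eqref{phase}, the $C^A$ norm of $\varphi\,e(tH_\theta)$ is $O((1+|t|)^A)$. Integration by parts finishes the proof. \qed

\subsection{Removal of the $\epsilon$ loss}
This step, also used in \cite{CL}, is Tao's argument with sparse balls \cite{T1}. We include it because \cite{T1} is written for the sphere.

\begin{lem}\label{removal}
Let $U$ be a closed square centered at $0$, and let $h$ be smooth with nondegenerate Hessian on $U$. Suppose that \eqref{loc} holds for $E=E_h$, for all $\epsilon>0$, all balls of radius $R\ge1$ and all $|f|\le\chi_U$. Then $\|Ef\|_q\le C_q\|f\|_q$ for $q>p_0$ and $f$ supported in $\frac12U$.
\end{lem}

\begin{proof}
Let $|f|\le\chi_{U/2}$, let $Z\subset\R^3$ be a $1$-separated set of $M\ge1$ points, and fix an integer $k\ge3$. Constants may now depend on $k$. We claim that
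\begin{equation}\label{discrete}
\sum_{z\in Z}|Ef(z)|^{p_0}\lesssim M^{2/k}\|f\|_2^2 .
\end{equation}
Grant this, and put $q_k=p_0k/(k-2)$. If $Z\subset\{|Ef|>\nu\}$, then $M\lesssim\nu^{-q_k}\|f\|_2^2$, because $\|f\|_2\lesssim1$. Taking $Z$ maximal, we get the same bound for the measure of $\{|Ef|>\nu\}$. So $E$ is of restricted weak type $(q_k,q_k)$. Since $q_k\to p_0$, Marcinkiewicz interpolation with the trivial $L^\infty$ bound proves the lemma.

We turn to \eqref{discrete}. Take a Schwartz function $\psi$ with $|\psi|\ge1$ on $B(0,2)$ and with Fourier support in a small ball about $0$. For $r\ge1$ put $\psi_y=\psi((\cdot-y)/r)$ and $G=\psi_yEf$. Then
\[
G=\int_{|s|\lesssim1/r}e(ts)Ef_s\,ds,\qquad f_s(\xi)=\widehat G(\xi,h(\xi)+s),\qquad|f_s|\lesssim r\chi_U .
\]
By H\"older's inequality and \eqref{loc}, the integral of $|G|^{p_0}$ over any $r$-ball is $O(r^{\epsilon-1}\|G\|_2^2)$. The same bound follows for $\|\psi_yG\|_{p_0}^{p_0}$. As $\psi_yG$ has Fourier support in a fixed ball, its $L^{p_0}$ norm controls its $\ell^{p_0}(Z)$ norm. Hence
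\begin{equation}\label{ball}
\sum_{z\in Z\cap B(y,2r)}|Ef(z)|^{p_0}\lesssim r^{\epsilon-1}\|\psi_yEf\|_2^2 .
\end{equation}

Set $r_0=1$ and $r_{j+1}=4Mr_j^3$. Every point of $Z$ belongs to one of the sets
\[
Z_j=\{z\in Z:\#(Z\cap B(z,r_{j+1}))\le M^{1/k}\,\#(Z\cap B(z,r_j))\},\qquad0\le j<k .
\]
Fix $j$, put $r=r_j$, and choose a maximal subset $Z'\subset Z_j$ with mutual distances greater than $2r$. Any ball of radius $Mr^3$ contains at most $M^{1/k}$ points of $Z'$. Indeed, among those points take the point $z$ for which $\#(Z\cap B(z,r))$ is least, and note that their $r$-balls are disjoint and lie in $B(z,r_{j+1})$.

Let $T_yf=\psi_yE(\phi f)$, where $\phi$ is a real smooth cutoff supported in $U$ and equal to $1$ on $\frac12U$. Plancherel's theorem in $x$ gives $\|T_y\|_{2\to2}^2\lesssim r$. By stationary phase, the kernel of $T_yT_{y'}^*$ is $O(|\psi_y(z)\psi_{y'}(z')|(1+|z-z'|)^{-1})$. Its Hilbert--Schmidt norm is therefore $O(r^4/|y-y'|)$, which is $O(r/M)$ when $|y-y'|>Mr^3$. Schur's test gives
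\[
\sum_{y\in Z'}\|T_yf\|_2^2\le\max_{y\in Z'}\sum_{y'\in Z'}\|T_yT_{y'}^*\|\,\|f\|_2^2\lesssim M^{1/k}r\|f\|_2^2 .
\]
Sum \eqref{ball} over $y\in Z'$ and then over $j$. Since $r_j\le(4M)^{3^k}$, the choice $\epsilon=3^{-k}/k$ gives \eqref{discrete}.
\end{proof}

\subsection{The hyperboloid}
Let $\mathcal L(\gamma)$ be the set of polynomials $\ell(u)=1+\ell_1u_1+\ell_2u_2+\ell_3u_1u_2$ with $\max_D\ell\le(1+\gamma)\min_D\ell$. Put
\[
P(u)=(u_1,u_2,u_1u_2),\qquad\Sigma_\ell=P/\ell,\qquad E^\ell f(z)=\int_De(z\cdot\Sigma_\ell(u))f(u)\,du .
\]
For $\ell_*=1+u_1u_2/3\in\mathcal L(1)$, the map $\Sigma_{\ell_*}$ parametrizes a neighborhood of $0$ in the one-sheeted hyperboloid $\xi_1\xi_2=\xi_3(1-\xi_3/3)$. Any one-sheeted hyperboloid can be mapped affinely onto this one, with any given point going to $0$. By compactness and Lemma \ref{removal}, it suffices to prove \eqref{loc} for $E^{\ell_*}$ and large $R$. We check the two inputs of Section 3 for the class $\mathcal L(\delta)$.

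\smallskip
\textit{Rescaling.} Let $\ell\in\mathcal L(\gamma)$ with $\gamma\le1$, and let $\Lambda:D\to Q$ be as in Section 3, with $c=\Lambda0$. Then $\ell'=(\ell\circ\Lambda)/\ell(c)$ also belongs to $\mathcal L(\gamma)$. The components of $\ell'\cdot(\Sigma_\ell\circ\Lambda-\Sigma_\ell(c))$ lie in the span of $1,u_1,u_2,u_1u_2$ and vanish at $0$. Hence
\[
\Sigma_\ell\circ\Lambda=\Sigma_\ell(c)+L\Sigma_{\ell'}
\]
for a matrix $L$ with bounded entries. Equivalently, $(\ell,P)\circ\Lambda=\ell(c)\,(\ell',\ \ell'\Sigma_\ell(c)+LP)$. Taking determinants in the basis $(1,P)$ gives $(a_1a_2)^2=\ell(c)^4\det L$. So \eqref{rect} holds for $E^\ell$, with the best constant for $E^{\ell'}$ on the right.

\smallskip
\textit{The broad estimate.} If $\ell\in\mathcal L(\delta)$, then $\ell_1,\ell_2,\ell_3=O(\delta)$. On $3D$, the substitution $\xi=u/\ell(u)$ is therefore within $O(\delta)$ of the identity, together with each derivative. It exhibits $\Sigma_\ell(D)$ as part of the graph of a phase $h$. After $h-\xi_1\xi_2$ is smoothly cut off outside $2D$, this phase satisfies \eqref{phase} with absolute constants $C_k$. The substitution has Jacobian comparable to $1$, and it takes $K^{-1}$-transverse squares to $(2K)^{-1}$-transverse sets. So Theorem \ref{broad} bounds the broad function of $E^\ell$, uniformly in $\ell\in\mathcal L(\delta)$.

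\smallskip
Now let $\mathcal A<\infty$ be the supremum, over $\ell\in\mathcal L(\delta)$, of the best constants in \eqref{loc} for $E^\ell$ at scale $R$. Then \eqref{bn} holds for each such $E^\ell$, and it gives $\mathcal A\lessapprox1$ as before. Finally, cut $D$ into $O(\delta^{-2})$ squares so small that, for each of them, $\ell_*$ rescales to a member of $\mathcal L(\delta)$. The triangle inequality and \eqref{rect} give
\[
\int_{B(R)}|E^{\ell_*}f|^{p_0}\lessapprox\|f\|_2^2\qquad(|f|\le\chi_D).
\]
Since $\epsilon$ is arbitrary, this is \eqref{loc}. The proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \textit{Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. \textbf{1} (1991), 147--187.

\bibitem{BG} J. Bourgain and L. Guth, \textit{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

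\bibitem{BMV} S. Buschenhenke, D. M\"uller and A. Vargas, \textit{Fourier restriction for smooth hyperbolic 2-surfaces}, arXiv:2010.10449.

\bibitem{CLPY} A. Carbery, Z. K. Li, Y. Pang and P.-L. Yung, \textit{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.

\bibitem{CL} C.-H. Cho and J. Lee, \textit{Improved restriction estimate for hyperbolic surfaces in $\R^3$}, J. Funct. Anal. \textbf{273} (2017), 917--945.

\bibitem{C} A. C\'ordoba, \textit{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{DW} C. Demeter and S. Wu, \textit{Restriction and decoupling estimates for the hyperbolic paraboloid in $\R^3$}, arXiv:2505.09037.

\bibitem{E} \textit{An elementary proof of sharp $\ell^2$ decoupling for the paraboloid in $\R^3$}, preprint, arXiv:2612.38022.

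\bibitem{GLX} S. Guo, D. Liu and Y. Xi, \textit{Restriction estimates for surfaces with negative curvature in $\R^3$}, arXiv:2606.16766.

\bibitem{GO} S. Guo and C. Oh, \textit{A restriction estimate for surfaces with negative Gaussian curvatures}, Peking Math. J. \textbf{7} (2024).

\bibitem{G1} L. Guth, \textit{A restriction estimate using polynomial partitioning}, J. Amer. Math. Soc. \textbf{29} (2016), 371--413.

\bibitem{G2} L. Guth, \textit{Restriction estimates using polynomial partitioning II}, Acta Math. \textbf{221} (2018), 81--142.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \textit{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem{L} S. Lee, \textit{Bilinear restriction estimates for surfaces with curvatures of different signs}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3511--3533.

\bibitem{O} OpenAI, \textit{Elliptic capacity propagation and Fourier restriction to the sphere}, preprint, September 2026.

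\bibitem{St} E. M. Stein, \textit{Some problems in harmonic analysis}, in Harmonic analysis in Euclidean spaces, Amer. Math. Soc., 1979, 3--20.

\bibitem{T1} T. Tao, \textit{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. \textbf{96} (1999), 363--375.

\bibitem{T2} T. Tao, \textit{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.

\bibitem{Te} F. Temur, \textit{Fourier restriction for the hyperbolic paraboloid in three dimensions}, arXiv:2612.41542.

\bibitem{V} A. Vargas, \textit{Restriction theorems for a surface with negative curvature}, Math. Z. \textbf{249} (2005), 97--111.

\bibitem{WW} H. Wang and S. Wu, \textit{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem{W1} T. Wolff, \textit{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

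\bibitem{W2} T. Wolff, \textit{A sharp bilinear cone restriction estimate}, Ann. of Math. (2) \textbf{153} (2001), 661--698.

\end{thebibliography}

\end{document}
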